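\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ot}{\otimes}
\newcommand{\yd}{{}^{\ku^G}_{\ku^G}\mathcal{YD}}
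\newcommand{\ydg}{{}^{\ku G}_{\ku G}\mathcal{YD}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Copointed Hopf algebras via elliptic functions]{Copointed Hopf algebras over $\Sn_4$\\ via elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia Iglesias and Vay that classifies the finite-dimensional copointed Hopf algebras over $\Sn_4$ and shows them to be cocycle deformations of graded ones. One coproduct formula replaces the recursive construction of cleft objects, and one explicit $24$-dimensional representation replaces the Gr\"obner basis computations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite non-abelian group and $\ku^G$ its algebra of functions. A Hopf algebra $L$ is \emph{copointed over $G$} if its coradical is a Hopf subalgebra isomorphic to $\ku^G$. It is a \emph{lifting} of a Yetter-Drinfeld module $V\in\yd$ if moreover $\gr L\simeq\B(V)\#\ku^G$, where $\B(V)$ is the Nichols algebra of $V$.

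For $G=\Sn_4$ only three modules $V$ occur, and it is easy to write down the relations that a lifting must satisfy. The difficulty is to show that these relations do not make the algebra collapse. Garc\'ia Iglesias and Vay \cite{GV} use the recursive method of \cite{AAGMV} to reduce this to the non-vanishing of three families of algebras $\cE(\lambda)$. They verify the non-vanishing by computing three noncommutative Gr\"obner bases with \texttt{GAP}.

Here we give an argument that can be checked by hand. We deform the relations of $\B(V)\#\ku^G$ with two families of parameters instead of one. For the transpositions $a\in\Sn_4$, the deformed relations are
\[
x_a^2=\sum_{g\in G}(\lambda_a-\mu_{g^{-1}ag})\,\delta_g .
\]
Write $\lambda\sim\mu$ if the resulting algebra is nonzero. A single coproduct formula shows that $\sim$ is an equivalence relation, and that $\lambda$ defines a lifting and a cocycle deformation whenever $\lambda\sim0$. We may therefore travel from $\lambda$ to $0$ in several steps, and we never need to write down a representation of $\cE(\lambda)$.

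The main step comes from an elliptic curve: any two families of the form $\lambda_{(ij)}=\wp(u_i-u_j)$ on the same curve are equivalent. Four points up to translation, the two invariants of the curve and an additive constant provide $3+2+1=6$ parameters, which is the number of transpositions in $\Sn_4$. This settles the Fomin-Kirillov case. The other two follow from it by tensoring with a Clifford algebra and with the quaternions. In this way we obtain the whole of \cite[Theorem 1.1]{GV}.

\begin{theorem}\label{thm:main}
Let $\ku$ be an algebraically closed field of characteristic zero. Up to isomorphism, the finite-dimensional copointed Hopf algebras over $\Sn_4$ other than $\ku^{\Sn_4}$ are the following, see Definition \ref{def:list}:
\begin{enumerate}[label=\rm(\alph*)]
\item $\cH_{[\lambda]}$, for $[\lambda]\in\gA/\Gamma$;
\item $\cH^\chi_{[\lambda]}$, for $[\lambda]\in\gA/\Gamma$;
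\item $\widetilde\cH_{[\lambda]}$, for $[\lambda]\in\widetilde\gA/\Gamma$.
\end{enumerate}
No two members of this list are isomorphic, and each member $L$ is a cocycle deformation of $\gr L$.
\end{theorem}

\begin{proof}
We have $\lambda\sim0$ for all $\lambda$ by Proposition \ref{pro:nonzero}. By Proposition \ref{pro:lifting}, the listed algebras are therefore finite-dimensional liftings and cocycle deformations of their graded versions. Conversely, by Theorem \ref{thm:nichols}, any finite-dimensional copointed $L\not\simeq\ku^{\Sn_4}$ is a lifting of one of the three modules of \S\ref{sec:nichols}. It appears in the list by Proposition \ref{pro:all}, and only once by Proposition \ref{pro:iso}.
\end{proof}

\subsection{Earlier work}
We quote the known results on Nichols algebras over $\Sn_4$ (Theorem \ref{thm:nichols}), the existence of lifting maps, and Schauenburg's theorem on bi-Galois objects. All of these are also quoted in \cite{GV}. In addition we use textbook properties of the Weierstrass functions. No result of \cite{GV} or \cite{AAGMV} is used.

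The case of $\Sn_3$ is treated in \cite{AV}, and the arguments of \S\ref{sec:copointed} are direct versions of those in \cite{AV,GV}. The use of bi-Galois objects to study liftings goes back to Masuoka, see \cite{M}. The algebras of \S\ref{sec:liftings} form a cogroupoid in the sense of Bichon, and the formal consequences we draw from this are instances of his theory, see \cite[\S2]{B}.

The operators of Lemma \ref{lem:elliptic} are those that enter the elliptic Dunkl operators of Buchstaber, Felder and Veselov \cite{BFV}. Kirillov and Maeno showed that they satisfy the Fomin-Kirillov relations with non-central squares \cite[Proposition 2.1]{KM}. Our contribution is to read their representation as an equivalence $\lambda\sim\mu$, and to show that such equivalences lead from a Zariski dense set of parameters to $0$. The passage from a dense set to all parameters is a standard device. It is used in \cite[Proposition 1.3]{HV}, where deformations of the Nichols algebras of dimensions $12$ and $72$ are studied. The Clifford algebra in \S\ref{sec:twists} implements Vendramin's twist \cite{V}, and the quaternions implement the usual twist by the Klein group, as in \cite{CS}.

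\medskip

Notation and quoted results are in \S\ref{sec:pre}. In \S\ref{sec:liftings} we introduce the relation $\sim$. In \S\ref{sec:copointed} we find the relations of an arbitrary lifting and solve the isomorphism problem. The Appendix contains the proof that $\lambda\sim0$ for every $\lambda$.

\section{Preliminaries}\label{sec:pre}

Throughout, $\ku$ is algebraically closed of characteristic zero and $G=\Sn_4$, with identity $e$. Permutations are composed from right to left. We write $\delta_g\in\ku^G$ for the characteristic function of $g$, and $\cO_2^4$, $\cO_4^4$ for the classes of transpositions and $4$-cycles. See \cite{AS} for Nichols algebras and bosonization.

\subsection{Hopf algebras}\label{sec:galois}
The coradical filtration of a Hopf algebra $L$ is denoted $\{L_{(n)}\}_{n\ge0}$, the associated graded object $\gr L$, and the antipode $\cS$.

An \emph{$(L,H)$-bi-Galois object} is a nonzero $(L,H)$-bicomodule algebra $A$ for which the maps
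\begin{align*}
A\ot A&\to A\ot H, & y\ot z&\mapsto yz_{(0)}\ot z_{(1)},\\
A\ot A&\to L\ot A, & y\ot z&\mapsto y_{(-1)}\ot y_{(0)}z
\end{align*}
are bijective. If such an object exists and $H$ is finite-dimensional, then $L$ is a cocycle deformation of $H$ \cite[\S5]{S}.

\subsection{Yetter-Drinfeld modules}\label{sec:yd}
An object of $\yd$ is a $G$-module $V$ with a grading $V=\bigoplus_{h\in G}V_h$ such that $g\cdot V_h=V_{ghg^{-1}}$. The element $\delta_h$ acts as the projection onto $V_h$, and the coaction is $v\mapsto\sum_g\delta_g\ot g^{-1}\cdot v$. The braiding is $c(v\ot w)=w\ot h^{-1}\cdot v$ for $w\in V_h$.

Set $\cT=T(V)\#\ku^G$. If $r$ is a primitive element of $T(V)$, for instance $r\in V$, then in $\cT$ we have
\begin{equation}\label{eq:prim}
\Delta(r)=r\ot1+\sum_{g\in G}\delta_g\ot g^{-1}\cdot r .
\end{equation}
An element $y$ of an algebra containing $\ku^G$ has \emph{weight} $h$ if $y\delta_g=\delta_{hg}y$ for all $g$. Such an algebra is the direct sum of its weight spaces. In $\cT$, the space $V_h$ has weight $h$ and $\ku^G$ has weight $e$.

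If $L$ is a lifting of $V$, then by \cite[Proposition 2.4]{AV} there is a \emph{lifting map}, that is, a surjective Hopf algebra map $\phi\colon\cT\to L$ with
\begin{equation}\label{eq:liftingmap}
\phi|_{\ku^G}=\id,\qquad L_{(1)}=\ku^G+\phi(V)\,\ku^G .
\end{equation}

\subsection{Nichols algebras over $\Sn_4$}\label{sec:nichols}
We consider three objects $V\in\yd$. Each has a basis $\{x_a\}_{a\in X}$ indexed by a conjugacy class $X$, with $x_a\in V_a$.
\begin{enumerate}[label=(\alph*)]
\item $X=\cO_2^4$ and $g\cdot x_a=\sgn(g)\,x_{gag^{-1}}$.
\item $X=\cO_2^4$ and $g\cdot x_{ij}=x_{g(i)g(j)}$, where $x_{ij}=-x_{ji}=x_{(ij)}$ for $i<j$.
\item $X=\cO_4^4$ and $g\cdot x_a=\sgn(g)\,x_{gag^{-1}}$.
\end{enumerate}
They are pairwise non-isomorphic; the action of $(34)$ on $x_{(12)}$ distinguishes the first two. For $a\in X$ put
\[
p_a=x_a^2\ \text{ in cases (a) and (b)},\qquad p_a=x_ax_{a^{-1}}+x_{a^{-1}}x_a\ \text{ in case (c)}.
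\]
Then $p_a=p_{a^{-1}}$ has weight $e$, and $g\cdot p_a=p_{gag^{-1}}$. Let $R\subset V\ot V$ be the span of the $p_a$ and, in the respective cases, of the elements
\begin{align}
&x_{(ij)}x_{(kl)}+x_{(kl)}x_{(ij)}, && x_{(ij)}x_{(jk)}+x_{(jk)}x_{(ki)}+x_{(ki)}x_{(ij)};\label{eq:rel-a}\\
&x_{ij}x_{kl}-x_{kl}x_{ij}, && x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij};\label{eq:rel-b}\\
&x_a^2, && x_ax_b+x_bx_d+x_dx_a.\label{eq:rel-c}
\end{align}
Here $i,j,k,l$ are distinct, and $a,b\in\cO_4^4$ with $b\ne a^{\pm1}$ and $d=aba^{-1}$. The weight of each element in \eqref{eq:rel-a}--\eqref{eq:rel-c} is an even permutation other than $e$.

\begin{theorem}\label{thm:nichols}\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item \cite[Theorem 4.7]{AHS} Up to isomorphism, these three modules are exactly the nonzero $V\in\yd$ with $\dim\B(V)<\infty$.
\item \cite[\S6.4]{MS}, \cite[Theorem 6.12]{AG2} In each case $\B(V)=T(V)/\langle R\rangle$.
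\item \cite[Theorem 2.1]{AG1}, \cite{GG} Let $D=\bigoplus_{n\geq 0}D^n$ be a finite-dimensional graded Hopf algebra in $\yd$ with $D^0=\ku$, whose space of primitive elements is $D^1$. Then $D=\B(D^1)$.
\end{enumerate}
\end{theorem}

The references work in $\ydg$, which is the same tensor category with the inverse braiding. The statements carry over: replacing $\Delta$ by $c^{-1}\Delta$ turns a connected graded Hopf algebra in either category into one in the other, with the same product and the same primitive elements.

By (1) and (3), a finite-dimensional copointed Hopf algebra $L\not\simeq\ku^G$ over $G$ is a lifting of one of the three modules. By (2), $R=\ker(\id+c)$. Thus $R$ is a Yetter-Drinfeld submodule of $V\ot V$ and \eqref{eq:prim} holds for all $r\in R$.

\begin{rem}
In \cite{GV} the three modules are called $W(-1,X)$, $W(\chi,X)$ and $W(-1,Y)$. In case (c), our $x_a$ is their $w_{a^{-1}}$. In case (b) we use the relations of \cite{FK}; the middle terms of the three-term relations in the arXiv version of \cite{GV} carry a misprinted sign.
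\end{rem}

\section{Lifting via cocycle deformation}\label{sec:liftings}

Fix one of the three modules $V$ and let
\[
\Lambda=\{\lambda\in\ku^X:\lambda_a=\lambda_{a^{-1}}\text{ for all }a\in X\}.
\]
We regard $\lambda\in\Lambda$ as the linear form on $R$ that sends $p_a$ to $\lambda_a$ and vanishes in all weights other than $e$.

\begin{fed}\label{def:A}
For $\lambda,\mu\in\Lambda$, let $\cI_{\lambda,\mu}$ be the ideal of $\cT$ generated by
\[
\rho_{\lambda,\mu}(r)=r-\lambda(r)+\sum_{g\in G}\mu(g^{-1}\cdot r)\,\delta_g,\qquad r\in R.
\]
Set $\cA(\lambda,\mu)=\cT/\cI_{\lambda,\mu}$ and $\cH(\lambda)=\cA(\lambda,\lambda)$. Write $\lambda\sim\mu$ if $\cA(\lambda,\mu)\neq0$.
\end{fed}

Thus $\cA(\lambda,\mu)$ is obtained from $\cT$ by setting the elements \eqref{eq:rel-a}, \eqref{eq:rel-b} or \eqref{eq:rel-c} equal to zero and imposing
\begin{equation}\label{eq:deformed}
p_a=\sum_{g\in G}(\lambda_a-\mu_{g^{-1}ag})\,\delta_g,\qquad a\in X.
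\end{equation}
In particular $\cH(0)=\B(V)\#\ku^G$. Let $F_n\subset\cA(\lambda,\mu)$ be the image of $\bigoplus_{m\le n}V^{\ot m}\ku^G$. The graded algebra $\gr_F\cA(\lambda,\mu)$ is a quotient of $\cH(0)$, so
\begin{equation}\label{eq:bound}
\dim\cA(\lambda,\mu)\le\dim\cH(0)<\infty .
\end{equation}

\begin{lem}\label{lem:cogroupoid}
For all $\lambda,\mu,\nu\in\Lambda$, the structure maps of $\cT$ induce algebra maps
\begin{gather*}
\Delta\colon\cA(\lambda,\nu)\to\cA(\lambda,\mu)\ot\cA(\mu,\nu),\\
\varepsilon\colon\cA(\lambda,\lambda)\to\ku,\qquad
\cS\colon\cA(\lambda,\mu)\to\cA(\mu,\lambda)^{\mathrm{op}}.
\end{gather*}
In particular, $\cH(\lambda)$ is a quotient Hopf algebra of $\cT$.
\end{lem}

\begin{proof}
For $r\in R$ we have
\begin{equation}\label{eq:key}
\Delta\rho_{\lambda,\nu}(r)=\rho_{\lambda,\mu}(r)\ot1+\sum_{g\in G}\delta_g\ot\rho_{\mu,\nu}(g^{-1}\cdot r).
\end{equation}
Indeed, on the right the terms involving $\mu$ cancel, those involving $\nu$ add up to $\sum_{g,h}\nu((gh)^{-1}\cdot r)\,\delta_g\ot\delta_h$, and the rest is $\Delta(r-\lambda(r))$ by \eqref{eq:prim}. This gives the first map. The second exists because $\varepsilon\rho_{\lambda,\lambda}(r)=0$. For the third, apply $y\ot z\mapsto\cS(y)z$ to \eqref{eq:key} with $\nu=\lambda$. This gives
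\[
\cS\rho_{\lambda,\mu}(r)=-\sum_{g\in G}\delta_{g^{-1}}\,\rho_{\mu,\lambda}(g^{-1}\cdot r)\in\cI_{\mu,\lambda}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:equiv}
The relation $\sim$ is an equivalence relation. It is preserved by the maps $\lambda\mapsto s\lambda+\kappa\one$, where $s\in\ku^\times$, $\kappa\in\ku$ and $\one=(1,\dots,1)$.
\end{cor}

\begin{proof}
An algebra with a unital map to a nonzero algebra is nonzero. So $\varepsilon$, $\cS$ and $\Delta$ give reflexivity, symmetry and transitivity. Adding $\kappa\one$ to both $\lambda$ and $\mu$ does not change \eqref{eq:deformed}. Multiplying both by $s$ amounts to rescaling $V$ by $\sqrt s$.
\end{proof}

\begin{pro}\label{pro:lifting}
If $\lambda\sim0$, then $\cH(\lambda)$ is a cocycle deformation of $\cH(0)$. It is a lifting of $V$, and its coradical filtration is $\{F_n\}_{n\geq0}$.
\end{pro}

\begin{proof}
By Lemma \ref{lem:cogroupoid}, $A=\cA(\lambda,0)$ is an $(\cH(\lambda),\cH(0))$-bicomodule algebra. The endomorphisms
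\[
y\ot z\mapsto yz_{(1)}\ot z_{(2)},\qquad y\ot z\mapsto y\cS(z_{(1)})\ot z_{(2)}
\]
of $\cT\ot\cT$ are inverse to each other. The first descends to the Galois map $A\ot A\to A\ot\cH(0)$. The second descends to a map in the opposite direction, by means of $\Delta\colon\cH(0)\to\cA(0,\lambda)\ot A$ and $\cS\colon\cA(0,\lambda)\to A$. In the same way, $y\ot z\mapsto y_{(1)}\ot y_{(2)}z$ and $y\ot z\mapsto y_{(1)}\ot\cS(y_{(2)})z$ descend to inverse bijections between $A\ot A$ and $\cH(\lambda)\ot A$. Since $A\ne0$, it is a bi-Galois object, and the first claim follows from \S\ref{sec:galois}.

In particular $\dim\cH(\lambda)=\dim\cH(0)$, so the surjection $\cH(0)\to\gr_F\cH(\lambda)$ is an isomorphism of graded Hopf algebras. The bottom term of a coalgebra filtration contains the coradical. As $F_0=\ku^G$ is cosemisimple, it is the coradical, and hence $F_n\subseteq\cH(\lambda)_{(n)}$. Conversely, the leading term of a nonzero element of $\cH(\lambda)_{(n)}$ lies in $\cH(0)_{(n)}$. It has degree at most $n$ because $\cH(0)$ is coradically graded. Thus $F_n=\cH(\lambda)_{(n)}$.
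\end{proof}

\section{Copointed Hopf algebras over $\Sn_4$}\label{sec:copointed}

Let $\Lambda_0=\{\lambda\in\Lambda:\sum_{a\in X}\lambda_a=0\}$. As in \cite{GV}, we denote this space by $\gA$ when $X=\cO_2^4$ and by $\widetilde\gA$ when $X=\cO_4^4$. The group $\Gamma=\ku^\times\times\Aut(G)$ acts on it, with $(s,\theta)$ sending $\lambda$ to $(s\lambda_{\theta(a)})_{a\in X}$. The orbit of $\lambda$ is written $[\lambda]$.

\begin{fed}\label{def:list}
For $\lambda\in\Lambda_0$, the Hopf algebra $\cH(\lambda)$ is denoted by $\cH_{[\lambda]}$, $\cH^\chi_{[\lambda]}$ and $\widetilde\cH_{[\lambda]}$ in cases (a), (b) and (c). It is the quotient of $T(V)\#\ku^G$ by the ideal generated by \eqref{eq:rel-a}, \eqref{eq:rel-b} or \eqref{eq:rel-c}, respectively, and by
\[
p_a-f_a^\lambda,\qquad\text{where}\quad f_a^\lambda=\sum_{g\in G}(\lambda_a-\lambda_{g^{-1}ag})\,\delta_g,\quad a\in X.
\]
\end{fed}

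Note that for $\lambda\in\Lambda_0$ the mean value of the function $f^\lambda_a$ on $G$ is $\lambda_a$.

\begin{pro}\label{pro:all}
Every lifting $L$ of $V$ is isomorphic to $\cH(\lambda)$ for some $\lambda\in\Lambda_0$.
\end{pro}

\begin{proof}
Let $\phi\colon\cT\to L$ be a lifting map and let $r\in R$ have weight $h$. Then $\phi(r)$ has weight $h$, and it lies in $L_{(1)}$ by \eqref{eq:prim}. Now $h$ is even, whereas all weights of $\phi(V)\ku^G$ are odd. By \eqref{eq:liftingmap} we get $\phi(r)\in\ku^G$, and so $\phi(r)=0$ unless $h=e$.

It remains to find the functions $f_a=\phi(p_a)$. For these, \eqref{eq:prim} reads
\[
f_a(gh)=f_a(g)+f_{g^{-1}ag}(h),\qquad g,h\in G.
\]
Let $\lambda_a$ be the mean value of $f_a$, so that $\lambda\in\Lambda$. Averaging over $h$ gives $f_a(g)=\lambda_a-\lambda_{g^{-1}ag}$. Averaging this over $g$ gives $\lambda\in\Lambda_0$. Thus $\phi$ induces a surjection $\cH(\lambda)\to L$. It is bijective by \eqref{eq:bound}, since $\dim L=\dim\cH(0)$.
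\end{proof}

\begin{pro}\label{pro:iso}
Let $V,V'$ be among the three modules of \S\ref{sec:nichols}, and let $\cH(\lambda)$, $\cH'(\lambda')$ be Hopf algebras attached to them in Definition \ref{def:list}. Then $\cH(\lambda)\simeq\cH'(\lambda')$ if and only if $V=V'$ and $[\lambda]=[\lambda']$.
\end{pro}

\begin{proof}
For $s\in\ku^\times$ and $t\in G$, the assignment $\delta_g\mapsto\delta_{tgt^{-1}}$, $v\mapsto s\,t\cdot v$ defines a Hopf algebra automorphism of $\cT$. It sends $\rho_{\lambda,\lambda}(r)$ to $s^2\rho_{\mu,\mu}(t\cdot r)$, where $\mu_a=s^{-2}\lambda_{t^{-1}at}$. All automorphisms of $\Sn_4$ are inner, so these $\mu$ exhaust $[\lambda]$. This proves sufficiency.

Conversely, let $\Theta\colon\cH(\lambda)\to\cH'(\lambda')$ be an isomorphism. By Propositions \ref{pro:nonzero} and \ref{pro:lifting}, it restricts to an automorphism of $\ku^G$ and to a bijection
\[
\ku^G\oplus(V\#\ku^G)\to\ku^G\oplus(V'\#\ku^G).
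\]
Composing with one of the isomorphisms above, we may assume $\Theta|_{\ku^G}=\id$. Then $\Theta$ preserves weights. So $V$ and $V'$ have the same class $X$, and $\Theta(x_a)=x'_a\xi_a$ for some $\xi_a\in\ku^G$.

We now compare the two sides of $\Delta\Theta(x_a)=(\Theta\ot\Theta)\Delta(x_a)$. The components in $(V'\#\ku^G)\ot\ku^G$ give $\Delta(\xi_a)=\xi_a\ot1$, so $\xi_a$ is a scalar. The components in $\ku^G\ot(V'\#\ku^G)$ then show that $\Theta\colon V\to V'$ is $G$-linear. Hence $V=V'$. As $G$ is transitive on $X$, all the $\xi_a$ are equal to one scalar $s\ne0$. Applying $\Theta$ to $p_a=f^\lambda_a$ gives $s^2f_a^{\lambda'}=f_a^\lambda$. Taking mean values gives $s^2\lambda'=\lambda$.
\end{proof}

\section{Appendix: the algebras $\cE(\lambda)$ are nonzero}\label{sec:appendix}

For $\lambda\in\Lambda$ set
\[
\cE(\lambda)=T(V)/\langle r-\lambda(r):r\in R\rangle .
\]
The relations are homogeneous for the weight grading, so $\cA(\lambda,0)=\cE(\lambda)\#\ku^G$. Hence $\lambda\sim0$ if and only if $\cE(\lambda)\ne0$.

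\begin{pro}\label{pro:nonzero}
In each of the three cases, $\lambda\sim 0$ for all $\lambda\in\Lambda$.
\end{pro}

We prove case (b) in \S\S\ref{sec:two}--\ref{sec:all} and deduce the other two in \S\ref{sec:twists}.

\subsection{Two representations}\label{sec:two}
In \S\ref{sec:two} and \S\ref{sec:dense} we take $\ku=\C$ and $V$ as in case (b). We write $\lambda_{ij}=\lambda_{(ij)}$. To prove $\lambda\sim\mu$ it is enough to give a nonzero $\cA(\lambda,\mu)$-module. This is a graded space $M=\bigoplus_{g\in G}M_g$ with operators $x_{ij}=-x_{ji}\colon M_g\to M_{(ij)g}$ such that the elements \eqref{eq:rel-b} act by zero and
\begin{equation}\label{eq:square}
x_{ij}^2=\lambda_{ij}-\mu_{g^{-1}(i)g^{-1}(j)}\quad\text{on }M_g .
\end{equation}

\begin{lem}\label{lem:small}
Suppose there is $\kappa\in\C$ with $\lambda_a=\mu_a=\kappa$ for all transpositions $a\ne(13),(24)$. Then $\lambda\sim\mu$.
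\end{lem}

\begin{proof}
Let $K=\langle(13),(24)\rangle$ and let $M=\C K$, with its natural grading. For $a=(13),(24)$ let $x_a$ act as multiplication by $\sqrt{\lambda_a-\mu_a}\;a$. Let the other four generators act by zero. These operators commute, and every monomial in a three-term relation has a zero factor. Finally \eqref{eq:square} holds because $\mu$ is invariant under conjugation by $K$.
\end{proof}

Let $\Omega\subset\C$ be a lattice, with Weierstrass functions $\wp$ and $\sigma$. All the facts we use about them are in \cite[Chapter 23]{NIST}. The function $\sigma$ is odd and entire. Its zeros are simple and form the set $\Omega$, and $\sigma'(0)=1$. For $\omega\in\Omega$ there is a constant $\eta_\omega$ such that $\sigma(z+\omega)=\pm e^{\eta_\omega(z+\omega/2)}\sigma(z)$. For $s\notin\Omega$ consider Kronecker's function
\[
\Phi(s,z)=\frac{\sigma(s+z)}{\sigma(s)\sigma(z)} .
\]
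As a function of $z$ it has simple poles on $\Omega$ and no others, with residue $1$ at $0$. It satisfies $\Phi(s,z+\omega)=e^{\eta_\omega s}\Phi(s,z)$ and
\begin{equation}\label{eq:Phi}
\Phi(-s,-z)=-\Phi(s,z),\qquad \Phi(s,z)\Phi(s,-z)=\wp(s)-\wp(z).
\end{equation}
The last identity is the classical expression of $\wp(s)-\wp(z)$ in terms of $\sigma$.

For $u\in\C^4$ write $u_{ij}=u_i-u_j$. Call $u$ \emph{regular} if $u_{ij}\notin\Omega$ for all $i\ne j$. In that case define $\wp[u]\in\Lambda$ by $\wp[u]_{ij}=\wp(u_{ij})$. For regular $u,w$ and distinct $i,j,k$ we have Fay's identity
\begin{multline}\label{eq:fay}
\Phi(u_{ij},w_{ik})\Phi(u_{jk},w_{jk})+\Phi(u_{jk},w_{ji})\Phi(u_{ki},w_{ki})\\
+\Phi(u_{ki},w_{kj})\Phi(u_{ij},w_{ij})=0 .
\end{multline}
We recall the proof. View the left side as a function of $w_i$. Each summand is multiplied by $e^{\eta_\omega u_{ij}}$ under $w_i\mapsto w_i+\omega$. The residues of the first two summands cancel at $w_i=w_k$, and those of the last two cancel at $w_i=w_j$. So the function is entire. Its quotient by $\Phi(u_{ij},w_{ik})$ is elliptic with at most one simple pole modulo $\Omega$, hence constant. This quotient vanishes at $w_i=w_k$, so it is zero.

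\begin{lem}\label{lem:elliptic}
If $u,v\in\C^4$ are regular, then $\wp[u]\sim\wp[v]$.
\end{lem}

\begin{proof}
Let $M=\bigoplus_{g\in G}\C m_g$. Following \cite{BFV,KM}, put
\[
x_{ij}\,m_g=\Phi\bigl(u_i-u_j,\ v_{g^{-1}(i)}-v_{g^{-1}(j)}\bigr)\,m_{(ij)g}.
\]
Then $x_{ji}=-x_{ij}$ by \eqref{eq:Phi}. Fix $g$ and write $w_i=v_{g^{-1}(i)}$. Replacing $g$ by $(ij)g$ exchanges $w_i$ and $w_j$. Hence, for distinct $i,j,k,l$,
\begin{align*}
x_{ij}^2\,m_g&=\Phi(u_{ij},w_{ji})\Phi(u_{ij},w_{ij})\,m_g,\\
x_{ij}x_{kl}\,m_g&=\Phi(u_{ij},w_{ij})\Phi(u_{kl},w_{kl})\,m_{(ij)(kl)g},\\
x_{ij}x_{jk}\,m_g&=\Phi(u_{ij},w_{ik})\Phi(u_{jk},w_{jk})\,m_{(ijk)g}.
\end{align*}
By \eqref{eq:Phi}, the first line is \eqref{eq:square} for $\lambda=\wp[u]$ and $\mu=\wp[v]$. The second shows that $x_{ij}$ and $x_{kl}$ commute. The sum of the third over the cyclic permutations of $i,j,k$ is zero by \eqref{eq:fay}.
\end{proof}

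\subsection{A dense set of parameters}\label{sec:dense}

\begin{lem}\label{lem:tozero}
For every lattice $\Omega$, every regular $u$ and every $\kappa\in\C$, we have $\wp[u]+\kappa\one\sim0$.
\end{lem}

\begin{proof}
Let $z$ have order $4$ in $\C/\Omega$ and put $v=(0,z,2z,3z)$. Then $v$ is regular, and $\wp[v]_a=\wp(z)$ for $a\ne(13),(24)$. Lemmas \ref{lem:elliptic} and \ref{lem:small} give
\[
\wp[u]\sim\wp[v]\sim\wp(z)\one .
\]
Apply this to $z=\omega_1/4$ and $z=\omega_2/4$, where $\omega_1,\omega_2$ is a basis of $\Omega$. The two values of $\wp(z)$ differ, because $\omega_1/4\not\equiv\pm\omega_2/4$ modulo $\Omega$. So two distinct multiples of $\one$ are equivalent. By the affine invariance in Corollary \ref{cor:equiv}, any two multiples of $\one$ are equivalent. Therefore $\wp[u]+\kappa\one\sim(\wp(z)+\kappa)\one\sim0$.
\end{proof}

\begin{lem}\label{lem:dense}
As $\Omega$, $u$ and $\kappa$ vary, the vectors $\wp[u]+\kappa\one$ cover a nonempty open subset of $\Lambda=\C^6$.
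\end{lem}

\begin{proof}
Every pair $(g_2,g_3)$ with $g_2^3\ne27g_3^2$ is the pair of invariants of a lattice. For this lattice $\wp(z)=z^{-2}+\sum_{n\ge2}b_nz^{2n-2}$, where
\[
b_2=\frac{g_2}{20},\qquad b_3=\frac{g_3}{28},\qquad
b_n=\frac{3}{(2n+1)(n-3)}\sum_{m=2}^{n-2}b_mb_{n-m}\quad(n\ge4).
\]
Let $b_2,b_3$ vary freely in the open unit disc. By induction $|b_n|\le1$, so the series defines a holomorphic function $\wp(z;b_2,b_3)$ of three variables for $0<|z|<1$. It equals $z^{-2}+b_2z^2+b_3z^4$ up to terms of order at least two in $(b_2,b_3)$.

Consider the holomorphic map
\[
\Psi(u,\kappa,b_2,b_3)=\bigl(\kappa+\wp(u_{ij};b_2,b_3)\bigr)_{i<j}\in\C^6
\]
near the point of $\C^7$ given by $u=\frac15(0,1,2,4)$ and $\kappa=b_2=b_3=0$. A tangent vector $(\dot u,\dot\kappa,\dot b_2,\dot b_3)$ at this point lies in the kernel of $d\Psi$ if and only if
\begin{equation}\label{eq:kernel}
2(\dot u_i-\dot u_j)=\dot\kappa\,u_{ij}^3+\dot b_2\,u_{ij}^5+\dot b_3\,u_{ij}^7\qquad\text{for all }i\ne j .
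\end{equation}
If $p+q+r=0$ and $s=\frac12(p^2+q^2+r^2)$, then the sums of the third, fifth and seventh powers of $p,q,r$ are $3pqr$, $5pqr\,s$ and $7pqr\,s^2$. Take $(p,q,r)=(u_{ij},u_{jk},u_{ki})$, add the three corresponding equations \eqref{eq:kernel} and divide by $pqr$. We get
\[
3\dot\kappa+5\dot b_2\,s+7\dot b_3\,s^2=0 .
\]
The four triples $\{i,j,k\}$ give the distinct values $25s=3,13,12,7$. Hence $\dot\kappa=\dot b_2=\dot b_3=0$, and then all $\dot u_i$ are equal.

The kernel of $d\Psi$ is thus one-dimensional, so $d\Psi$ has rank $6$ and $\Psi$ is an open map on a neighbourhood of our point. The condition $g_2^3\ne27g_3^2$ defines a nonempty open subset of this neighbourhood. On it $u$ is regular, since each $\wp(u_{ij})$ is finite, and $\Psi=\wp[u]+\kappa\one$. The image of this subset is the required open set.
\end{proof}

\subsection{Proof of Proposition \ref{pro:nonzero} in case (b)}\label{sec:all}
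Let $P=\Q[t_a:a\in\cO_2^4]$. Let $E$ be the $P$-algebra generated by the $x_{ij}=-x_{ji}$, subject to the vanishing of \eqref{eq:rel-b} and to $x_{ij}^2=t_{(ij)}$. For any $\ku$ and any $\lambda\in\ku^6$ we have $\cE(\lambda)=E\ot_P\ku$, where $t_a\mapsto\lambda_a$.

Grade $E$ by $\deg x_{ij}=1$ and $\deg t_a=2$. The quotient $E/\sum_at_aE$ is a $\Q$-form of $\B(V)$, so it is finite-dimensional. By induction on the degree, homogeneous lifts of a basis generate $E$ as a $P$-module. Thus $E$ is a finitely generated $P$-module.

The map $P\to E$ is injective. Indeed, a polynomial in its kernel vanishes at every $\lambda\in\C^6$ with $\cE(\lambda)\ne0$. By Lemmas \ref{lem:tozero} and \ref{lem:dense}, these $\lambda$ include a nonempty open set.

Suppose now that $E\ot_P\ku=0$ for some $\lambda\in\ku^6$, and let $\mathfrak p$ be the kernel of $P\to\ku$. Then $E_{\mathfrak p}=\mathfrak pE_{\mathfrak p}$, so $E_{\mathfrak p}=0$ by Nakayama's lemma. Hence some $f\in P\setminus\mathfrak p$ annihilates $1\in E$, which contradicts injectivity. \qed

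\subsection{Proof of Proposition \ref{pro:nonzero} in cases (a) and (c)}\label{sec:twists}
Write $\cE^{\rm a}$, $\cE^{\rm b}$, $\cE^{\rm c}$ for $\cE$ in the three cases. It suffices to map $\cE^{\rm a}(\lambda)$ and $\cE^{\rm c}(\lambda)$ unitally to nonzero algebras.

\subsubsection{The transpositions}
Let $C$ be the Clifford algebra on anticommuting generators $e_1,\dots,e_4$ with $e_i^2=\frac12$, and put $\gamma_{ij}=e_i-e_j$. For distinct $i,j,k,l$,
\[
\gamma_{ij}^2=1,\qquad\gamma_{ij}\gamma_{kl}=-\gamma_{kl}\gamma_{ij},\qquad
\gamma_{ij}\gamma_{jk}=e_ie_j+e_je_k+e_ke_i-\tfrac12 .
\]
The last expression is invariant under cyclic permutations of $i,j,k$. Hence $x_{(ij)}\mapsto x_{ij}\ot\gamma_{ij}=x_{ji}\ot\gamma_{ji}$ defines an algebra map $\cE^{\rm a}(\lambda)\to\cE^{\rm b}(\lambda)\ot C$. The target is nonzero by case (b). This proves case (a).

\subsubsection{The $4$-cycles}
Let $\mathbb H$ be the quaternion algebra over $\ku$, with $\bq_1^2=\bq_2^2=\bq_3^2=\bq_1\bq_2\bq_3=-1$. Identify $\Sn_4$ with the rotation group of a cube with axes $\bq_1,\bq_2,\bq_3$. The $4$-cycles are then the positive quarter turns $\tau_q$ about the six vectors $q=\pm\bq_i$. They satisfy
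\[
\tau_q^{-1}=\tau_{-q},\qquad \tau_q\tau_{q'}\tau_q^{-1}=\tau_{qq'}\quad\text{for }q'\ne\pm q .
\]
Given $\lambda$ in case (c), let $\lambda_i$ be its value at $\tau_{\pm\bq_i}$. For $\{i,j,k\}=\{1,2,3\}$ set $\alpha_{(jk)}=\alpha_{(i4)}=\lambda_i/2$, and define $y_i,z_i\in\cE^{\rm a}(\alpha)$ by
\[
y_i+z_i=x_{(jk)},\qquad y_i-z_i=x_{(i4)} .
\]
These two generators anticommute and have square $\lambda_i/2$. That is,
\begin{equation}\label{eq:yz}
y_i^2=z_i^2=\lambda_i/4,\qquad y_iz_i+z_iy_i=0 .
\end{equation}

Fix an ordering $(i,j,k)$ of $\{1,2,3\}$. Let $q_i,q_j,q_k\in\mathbb H$ be any elements with
\begin{equation}\label{eq:q}
q_iq_j=q_k,\qquad q_jq_k=q_i,\qquad q_kq_i=q_j,
\end{equation}
and put $\xi_m=y_m\ot1+z_m\ot q_m$. Expanding, we find
\begin{equation}\label{eq:expand}
\xi_i\xi_j+\xi_j\xi_k+\xi_k\xi_i=Q_0\ot1+Q_i\ot q_i+Q_j\ot q_j+Q_k\ot q_k .
\end{equation}
Here $Q_0=y_iy_j+y_jy_k+y_ky_i$ and $Q_i=z_iy_j+y_kz_i+z_jz_k$, and $Q_j,Q_k$ are obtained from $Q_i$ by permuting the indices cyclically.

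Condition \eqref{eq:q} holds for the four triples of signs $\pm1$ with product $1$. For each of them, $\xi_i,\xi_j,\xi_k$ are the generators attached to the three transpositions of some three-element set, so \eqref{eq:expand} vanishes by \eqref{eq:rel-a}. The matrix of these four linear equations is the character table of the Klein group, which is invertible. Hence $Q_0=Q_i=Q_j=Q_k=0$, and \eqref{eq:expand} vanishes for every solution of \eqref{eq:q}.

Now consider the assignment
\[
x_{\tau_q}\mapsto y_i\ot1+z_i\ot q,\qquad q=\pm\bq_i .
\]
By \eqref{eq:yz} and $q^2=-1$, it respects the relations $x_a^2=0$ and $p_a=\lambda_a$. It respects the three-term relations \eqref{eq:rel-c}, because $(q,q',qq')$ satisfies \eqref{eq:q} whenever $q'\ne\pm q$. It therefore defines an algebra map $\cE^{\rm c}(\lambda)\to\cE^{\rm a}(\alpha)\ot\mathbb H$. The target is nonzero by case (a). This proves case (c). \qed

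\end{document}
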